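# Exact amplitude and logarithmic scale of the correlation functions of integrable antiferromagnetic Heisenberg chains with arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-distance form of the spin correlation functions $\langle S^z_{n+l}S^z_n\rangle=(-1)^l\omega(l,N)$ on rings of the integrable isotropic antiferromagnet, for every spin $S$. In terms of the chord $d=(N/\pi)\sin(\pi l/N)$ we find $\omega\simeq a_S\,d^{-3/(2S+2)}[\ln(c_Sd)+S\ln\ln d]^{1/2}$. The amplitude $a_S$ and the nonuniversal scale $c_S$, previously known only for $S=1/2$, are obtained in closed form. The derivation is field theoretical and matches the exact staggered magnetization of a weakly anisotropic chain to an exact expectation value of the continuum theory. For $S=1$ it gives $a_1\simeq0.1479$ and $c_1\simeq50.15$. The finite-size scaling function and the staggered structure factor follow without free parameters.

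---

The Bethe Ansatz gives the critical exponents of integrable spin chains, but the constants in front of the power laws are much harder to extract. For isotropic antiferromagnets a marginally irrelevant interaction also multiplies the power law by the square root of a logarithm [1,2]. A quantitative description then needs two numbers, the amplitude and the scale inside the logarithm. Hallberg, Horsch and Martínez [3] estimated both for the spin-1/2 chain. They removed finite-size effects from density-matrix data with the scaling relation of Kaplan et al. [4], and fitted $l\,\omega=a\sqrt{\ln cl}$ with $a=0.0679$ and $c=23.2$.

For spin 1/2 these numbers have since been calculated. Building on Ref. [5], Affleck [6] and Lukyanov [7] found $a=(2\pi)^{-3/2}$, and Lukyanov also obtained the scale. Higher logarithmic orders [8], the dependence on the ring size [9] and bilinear operators [10] followed.

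The spin-1/2 chain is the first member of the integrable family of Takhtajan and Babujian [11],
$$
H=\sum_n\sum_{J=1}^{2S}\Big(1+\frac12+\dots+\frac1J\Big)\Pi_J(n,n+1), \tag{1}
$$
where $\Pi_J$ projects two neighbors onto total spin $J$. For $S>1/2$ the exponents of the power law and of the logarithm are known [1,12]. There are also multiple integrals and exact results on a few sites [13]. To our knowledge neither constant has been determined. The method of Ref. [5] starts from the order parameter of the XYZ chain, for which we know no higher-spin formula. In this paper we avoid that obstacle by approaching the isotropic point from the Ising side, where the order parameter is known for all $S$.

We write $k=2S$, $\kappa=k+2$, $\Delta=3/(2\kappa)$ and $\gamma(z)=\Gamma(z)/\Gamma(1-z)$, and denote Euler's constant by $\gamma_E$. For even $N$ and large $d$ our result is
$$
\omega(l,N)=\frac{a_S}{d^{\,2\Delta}}\Big[\ln(c_Sd)+S\ln\ln d+O\Big(\frac{\ln\ln d}{\ln d}\Big)\Big]^{1/2}, \tag{2}
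$$
with
$$
a_S=\frac{\kappa^{2/\kappa}}{\sqrt2}\Big[\frac{\Gamma(\kappa/2)}{2\pi}\Big]^{3/\kappa}\frac{\gamma(2/\kappa)}{\gamma(1/\kappa)}\,e^{-2F(\kappa)},
\qquad
c_S=\frac{\pi\,2^S\,e^{\gamma_E+3S/2}}{\Gamma(1+S)}, \tag{3}
$$
$$
F(\kappa)=\int_0^\infty\frac{dt}{t}\Big[\frac12\tanh t\,(\coth\kappa t-1)-\frac{e^{-2t}}{2\kappa}\Big]. \tag{4}
$$

The derivation is not a mathematical proof. It uses three published inputs, of the same kind as those behind the spin-1/2 values:

- The chain and its integrable XXZ deformation are described by the level-$k$ Wess-Zumino-Witten model, with current interactions as the only marginal or relevant perturbations [1,12,14].
- The massive XXZ chain is solved by corner transfer matrices [15,16].
- The expectation values of the parafermionic sine-Gordon model are those proposed by Baseilhac and Fateev [17].

Comparing a lattice order parameter with a continuum expectation value is the idea of Ref. [5]. Our use of the anisotropic renormalization flow follows Refs. [6,7].

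The calculation has four steps: i) We solve the flow to two loops and show that the weakly anisotropic chain and the parafermionic sine-Gordon model lead to the same massive theory. ii) We evaluate two universal numbers of that theory on the lattice, in terms of $a_S$ and $c_S$. iii) We evaluate the same numbers in the continuum. iv) We equate the results and map them onto the ring.

We begin with the flow. Let $g_1,g_2,g_3$ be the couplings of the operators $J^a\bar J^a$ at distance $r$. The matrix field $U$ has components $n^0\propto\mathrm{tr}\,U$ and $n^a\propto i\,\mathrm{tr}\,\sigma^aU$ of dimension $\Delta$, with two-point functions $G_0$ and $G_a$. The staggered part of $S^z$ is proportional to $n^3$.

The theory is covariant under permutations of the axes. It is also covariant under a rotation of the left movers by $\pi$ about axis 3, which reverses $g_1,g_2$ and exchanges $n^0$ with $n^3$. A single coupling is exactly marginal. These facts leave only
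$$
\frac{dg_3}{d\ln r}=-g_1g_2-b\,g_3(g_1^2+g_2^2)+O(g^4),
$$
$$
-\frac{d\ln G_0}{d\ln r}=2\Delta+b_0\sum_a g_a+b_1\sum_a g_a^2+b_2\sum_{a<b}g_ag_b+O(g^3), \tag{5}
$$
and their images under the symmetries. The substitution $g_3\to g_3+\text{const}\cdot g_1g_2$, with its permutations, merely rescales $r$. We use it to set $b_2=0$.

The other coefficients are fixed on the line $g_1=g_2=0$. There the theory consists of $Z_k$ parafermions and a free boson, and $g_3$ only changes the radius of the boson. If $J^+\bar J^-$ has dimension $2+2y$, the exponents of $G_0$ and $G_1$ are $2\Delta+y$ and $2\Delta-y/(1+ky)$. To second order, therefore,
$$
2y=g_3+bg_3^2,\qquad y=b_0g_3+b_1g_3^2,\qquad -y+ky^2=-b_0g_3+b_1g_3^2 .
$$
This gives $b_0=1/2$, $b_1=k/8$ and $b=k/4$.

For uniaxial anisotropy we set $v=g_1=g_2$ and $u=g_3-\frac k4(g_3^2-v^2)$, and define $\tau$ by $d\ln r=(1-ku/2)\,d\tau$. To this order Eq. (5) becomes
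$$
\frac{du}{d\tau}=-v^2,\qquad \frac{dv}{d\tau}=-uv,\qquad \ln(\Lambda r)=\tau+\frac k2\ln v, \tag{6}
$$
$$
\frac{d\ln(r^{2\Delta}G_3)}{d\tau}=-\frac u2+v-\frac k8v^2-\frac k2uv . \tag{7}
$$
Here $\Lambda$ is an integration constant, and $u^2-v^2$ is conserved. The last two terms of Eq. (7) integrate to a factor $E=\exp(ku/8+kv/2)$.

We need three trajectories. The isotropic chain follows
$$
u=v=1/\tau,\qquad r^{2\Delta}G_3=a_S\,\tau^{1/2}E, \tag{8}
$$
where $n^3$ is normalized as the lattice spin. Since $\tau E^2=\tau+5k/4+O(1/\tau)$, this is Eq. (2) for $N=\infty$, with
$$
c_S=\Lambda\,e^{5k/4}. \tag{9}
$$

A weak Ising anisotropy $\eta$ gives the trajectory
$$
u=\epsilon\cot\epsilon\tau,\qquad v=\frac{\epsilon}{\sin\epsilon\tau},\qquad
r^{2\Delta}G_3=a_S\,v^{1/2}\,\frac2\epsilon\tan\frac{\epsilon\tau}2\;E . \tag{10}
$$
It coincides with Eq. (8) for $1\ll\tau\ll1/\epsilon$. The Hamiltonian is even in $\eta$, so $a_S$ and $\Lambda$ change only by $O(\eta^2)$, and $\epsilon^2=\text{const}\cdot\eta^2+O(\eta^4)$.

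Near the other end we write $\tau=\pi/\epsilon-\tau'$. In the window $1\ll\tau'\ll1/\epsilon$ we find $-u=v=1/\tau'$ and
$$
r^{2\Delta}G_3=\frac{4a_S}{\epsilon^2}\,\tau'^{-3/2},\qquad
\ln(\Lambda'r)=-\tau'+\frac k2\ln v,\qquad \Lambda'=\Lambda e^{-\pi/\epsilon}. \tag{11}
$$
The couplings stay small between the two windows. The neglected orders change $\ln r$ and $\ln G_3$ by $O(1/\tau+1/\tau'+\epsilon)$, which vanishes in the limit we take.

After the rotation of the left movers, all three couplings in the second window equal $-1/\tau'$. As $\eta\to0$ the chain therefore becomes the SU(2)-invariant, asymptotically free current-current model. Let $M$ be its kink mass. Then $\Lambda'/M$ is a universal number. So, in each vacuum, is
$$
R=\lim_{\tau'\to\infty}\frac{\langle n^3\rangle^2}{G_3(r)\,(Mr)^{2\Delta}\,\tau'^{3/2}} , \tag{12}
$$
which does not depend on the normalization of $n^3$.

The third trajectory reaches the same massive theory from an ultraviolet fixed point at $\tau'=\infty$:
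$$
u=-\epsilon\coth\epsilon\tau',\qquad v=\frac{\epsilon}{\sinh\epsilon\tau'},\qquad
r^{2\Delta}G_3=\frac{K\coth(\epsilon\tau'/2)}{(2\sinh\epsilon\tau')^{1/2}}\;E . \tag{13}
$$
Here $r$ is related to $\tau'$ as in Eq. (11), and $K$ is a normalization constant. We may thus calculate $\Lambda'/M$ and $R$ on either trajectory (10) or (13).

We first do so on the lattice. The integrable XXZ chain with quantum-group parameter $-e^{-\eta}$ has $k+1$ vacua, labeled $s=1,\dots,k+1$. Its kink dispersion does not depend on the spin [15]. It is proportional to $(1-m^2\cos^2q)^{1/2}$, where $m$ is the elliptic modulus with nome $e^{-\eta}$. In lattice units, for small $\eta$,
$$
M=4\,e^{-\pi^2/2\eta}. \tag{14}
$$
Since $M\propto\Lambda'$, comparison with Eq. (11) gives
$$
\epsilon=2\eta/\pi+O(\eta^3),\qquad \Lambda=4\Lambda'/M . \tag{15}
$$

The staggered magnetization was found by Date et al. [16], and we extract its small-$\eta$ form as follows. In vacuum $s$ the states of a half chain form the level-$k$ module of spin $(s-1)/2$. Their density matrix is proportional to $\exp[-\eta(4L_0-h)]$, where $h$ is twice the $z$ component of the total spin. Removing the first site changes $s$ into $\kappa-s$, so that $2\langle S^z\rangle_s=\langle h\rangle_s-\langle h\rangle_{\kappa-s}$.

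We insert a source $e^{\xi h}$ and put $w=(\eta+\xi)/2\eta$. The $s$-dependent part of the Weyl-Kac character is $\sum_\nu\pm\exp(-\eta\nu^2/\kappa+2\eta w\nu)$, summed over $\nu\equiv\pm s\pmod{2\kappa}$. By Poisson summation it is proportional to $e^{\kappa\eta w^2}\theta_s(w)$, with
$$
\theta_s(w)=\sum_{n\ge1}e^{-\pi^2n^2/4\kappa\eta}\,\sin\frac{\pi ns}{\kappa}\,\sin\pi nw .
$$
Using $\theta_{\kappa-s}(w)=\theta_s(1-w)$ we obtain
$$
\langle S^z\rangle_s=\frac{\theta_s'(1/2)}{2\eta\,\theta_s(1/2)}
\simeq-\frac\pi\eta\,C_s\Big(\frac M4\Big)^{\Delta},\qquad C_s=2\cos\frac{\pi s}\kappa . \tag{16}
$$
For $k=1$ this is the small-$\eta$ limit of Baxter's formula [18]. We now insert Eqs. (11), (15) and (16) into Eq. (12). The powers of $M$ and $\eta$ cancel, as they must, and leave
$$
R=4^{-2\Delta}\,C_s^2/a_S . \tag{17}
$$

We turn to the continuum. Trajectory (13) is the parafermionic sine-Gordon model. Its action contains the term $-\lambda\int d^2z\,({\cal O}+{\cal O}^\dagger)$ with ${\cal O}=\psi\bar\psi\,e^{i\beta\varphi}$. We write the dimension of ${\cal O}$ as $2-2/P$, with $P=p+k$. Equation (13) gives $v\propto r^{\epsilon/(1+k\epsilon/2)}$ at short distance, so $\epsilon=2/p+O(p^{-3})$.

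Let $\sigma_{2j}$ be the parafermionic order fields, and consider
$$
\Phi_{j,x}=\sigma_{2j}\,e^{i(j-kx/p)\beta\varphi},\qquad
\Delta_{j,x}=\frac{2j(j+1)}\kappa+\frac{2x^2}p-\frac{2(x+j)^2}P .
$$
All fields have unit normalization at short distance. In particular $n^3=(\Phi_{1/2,0}+\Phi_{1/2,0}^\dagger)/\sqrt2$.

The expectation values follow from reflection relations [17], with the vacuum dependence familiar from restricted models [19]. In our notation they are
$$
\langle\Phi_{j,x}\rangle_s=\langle\Phi^\dagger_{j,x}\rangle_s
=\frac{\sin[\pi(2j+1)s/\kappa]}{\sin(\pi s/\kappa)}
\Big[\frac{\gamma(1/\kappa)}{\gamma((2j+1)/\kappa)}\Big]^{1/2}\kappa^{-2j/\kappa}\,\mu^{\Delta_{j,x}}\,e^{I(j,x)}, \tag{18}
$$
where
$$
\mu=\frac{\pi M}{2}\,\frac{\Gamma((\kappa+p)/2)}{\Gamma(\kappa/2)\,\Gamma(p/2)},
$$
$$
I(j,x)=\int_0^\infty\frac{dt}t\Big[\frac{A^2\coth\kappa t+B^2\coth pt-D^2\coth Pt+2ABD}{\sinh2t}-\Big(\Delta_{j,x}-\frac{2j}\kappa\Big)e^{-2t}\Big],
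$$
and $A=\sinh2jt$, $B=\sinh2xt$, $D=\sinh2(x+j)t$. The amplitude depends on the normalization of Eq. (18), which we test separately below.

Equation (18) also fixes $\lambda$ in terms of $M$. The product ${\cal O}^\dagger\Phi_{1/2,x}$ contains $\Phi^\dagger_{1/2,-x}$ with coefficient $1/k$. First-order perturbation theory therefore produces a pole at $x=-1/2$,
$$
\frac{\langle\Phi_{1/2,x}\rangle}{\langle\Phi_{1/2,-x}\rangle}\simeq\frac{\pi\lambda P}{k\,(2x+1)} .
$$
On the other hand,
$$
I(\tfrac12,x)-I(\tfrac12,-x)=\int_0^\infty\frac{dt}{t}\Big[\sinh4xt\,(\tanh t-\coth Pt)+\frac{4x}{P}e^{-2t}\Big].
$$
With $z=-2x$, Eq. (18) thus gives for the same ratio
$$
4^z\Big(\frac\mu P\Big)^{2z/P}\frac{\Gamma(1-z/P)\,\Gamma(1-z)\,\Gamma(1+z/2)^2}{\Gamma(1+z/P)\,\Gamma(1+z)\,\Gamma(1-z/2)^2}.
$$
Comparing the residues, we find
$$
\frac{\pi\lambda P}k=\Big(\frac\mu P\Big)^{2/P}\frac{\Gamma(1-1/P)}{\Gamma(1+1/P)} . \tag{19}
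$$

Next we relate $\lambda$ to $v$. To first order in $\lambda$, the relative correction to $G_3=r^{-2\Delta+1/P}$ is
$$
\frac\lambda k\int d^2z\,\Big(\frac{r}{|z||z-r|}\Big)^{2-2/P}
=\frac{\pi\lambda}k\,\frac{\gamma(1/P)^2}{\gamma(2/P)}\,r^{2/P}
=\frac{2\pi\lambda P}{k}\,r^{2/P}\,[1+O(P^{-3})].
$$
According to Eq. (13), the same correction equals $v(1/\epsilon+k/2)=Pv/2$, with $v=2\epsilon\,[\Lambda'r\,(2\epsilon)^{-k/2}]^{2/P}$. Together with Eq. (19) this gives, up to relative errors $O(p^{-2})$,
$$
\frac4p\big[\Lambda'r\,(4/p)^{-k/2}\big]^{2/P}=\frac4P\Big(\frac{e^{\gamma_E}\mu r}P\Big)^{2/P}. \tag{20}
$$
For large $p$ we have $(p/P)^{P/2}\to e^{-k/2}$ and
$$
\mu=\frac{\pi M}{2\,\Gamma(\kappa/2)}\Big(\frac p2\Big)^{\kappa/2}\Big[1+\frac{k\kappa}{4p}+O(p^{-2})\Big].
$$
The powers of $p$ in Eq. (20) cancel, and the first universal number is
$$
\frac{\Lambda'}M=\frac{\pi\,2^{k/2}\,e^{\gamma_E-k/2}}{4\,\Gamma(1+k/2)} . \tag{21}
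$$
Equations (9), (15) and (21) give $c_S$ as stated in Eq. (3).

For the second number we need $K$. The unit normalization of $G_3$ at $\tau'\to\infty$, together with Eq. (20), gives to first order in $1/p$
$$
K=e^{k\epsilon/8}\big[\Lambda'(2\epsilon)^{-k/2}\big]^{-1/P}=e^{3k/4p}\Big(\frac{e^{\gamma_E}\mu}P\Big)^{-1/P}. \tag{22}
$$
In the window $1\ll\tau'\ll1/\epsilon$, Eq. (13) reduces to $r^{2\Delta}G_3=\sqrt2\,K(\epsilon\tau')^{-3/2}$.

In Eq. (18) we have $I(\frac12,0)=F(\kappa)-F(P)$, and $F(P)\simeq(\gamma_E-\ln P)/2P$ for large $P$. Hence
$$
\langle n^3\rangle_s^2=2\,C_s^2\,\frac{\gamma(1/\kappa)}{\gamma(2/\kappa)}\,\kappa^{-2/\kappa}\,e^{2F(\kappa)}\,\mu^{3/\kappa}\Big(\frac{e^{\gamma_E}\mu}P\Big)^{-1/P}. \tag{23}
$$
Inserting these expressions into Eq. (12), we obtain
$$
R=\sqrt2\;C_s^2\,\Big[\frac{\pi}{2\,\Gamma(\kappa/2)}\Big]^{3/\kappa}\kappa^{-2/\kappa}\,\frac{\gamma(1/\kappa)}{\gamma(2/\kappa)}\,e^{2F(\kappa)} . \tag{24}
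$$
Equating (17) and (24) gives $a_S$ as stated in Eq. (3).

Two cancellations support this matching for every $S$. First, the lattice and the continuum give the same dependence $C_s^2$ on the vacuum. Second, $R$ can depend on the anisotropy only through $\epsilon^2$, so the terms of order $1/p$ and $(\ln p)/p$ must drop out. They do: the last factors of Eqs. (22) and (23) coincide, and $\mu^{3/\kappa}$ supplies exactly the factor $1+3k/4p$ contained in $K$. This tests the two-loop coefficients in Eq. (5) against the independent formula (18).

To evaluate $F$ we put $q=e^{-2t}$ and expand $(1-q)q^\kappa/[(1+q)(1-q^\kappa)]$ in partial fractions. The integrals that occur are
$$
\int_0^\infty\frac{dt}t\Big[\frac{\sinh zt}{\sinh\kappa t}-\frac z\kappa\,q\Big]=\ln\gamma\Big(\frac{\kappa-z}{2\kappa}\Big)-\frac z\kappa\ln\kappa, \tag{25}
$$
$$
\int_0^\infty\frac{dt}t\Big[\frac q{1+q}-\frac q2\Big]=\frac12\ln\frac\pi2,\qquad
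\int_0^\infty\frac{dt}t\Big[\frac q{(1+q)^2}-\frac q4\Big]=W\equiv3\ln{\cal A}-\frac14-\frac{\ln2}3,
$$
where ${\cal A}=1.282427\ldots$ is Glaisher's constant. They give
$$
F(2)=\tfrac12\ln\tfrac\pi2-W,\qquad F(3)=\tfrac12\ln\tfrac\pi2-\ln\gamma(\tfrac13)+\tfrac13\ln3,
$$
$$
F(4)=F(2)+\tfrac12W-\tfrac12\ln\big[\tfrac12\gamma(\tfrac14)\big],\qquad
F(5)=\tfrac12\ln\tfrac\pi2-\ln\frac{\gamma(1/5)}{\gamma(2/5)}+\tfrac25\ln5 .
$$
The first three members of the family are then:

| $S$ | $2\Delta$ | $a_S$ | $c_S$ |
|---|---|---|---|
| $1/2$ | $1$ | $(2\pi)^{-3/2}\simeq0.0635$ | $2\sqrt{2\pi}\,e^{\gamma_E+3/4}\simeq18.90$ |
| $1$ | $3/4$ | $2^{-7/12}\pi^{-7/4}e^{-1/4}{\cal A}^3\simeq0.1479$ | $2\pi\,e^{\gamma_E+3/2}\simeq50.15$ |
| $3/2$ | $3/5$ | $\dfrac{\sqrt2}{5^{2/5}\pi}\Big(\dfrac3{8\sqrt\pi}\Big)^{3/5}\dfrac{\gamma(1/5)}{\gamma(2/5)}\simeq0.2465$ | $\frac83\sqrt{2\pi}\,e^{\gamma_E+9/4}\simeq113.0$ |

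The first row reproduces both constants of Refs. [6,7], although neither was used as input. The other rows are new.

The normalization of Eq. (18) passes three further tests:

i) For $k=1$ and $j=0$ it is the sine-Gordon formula of Ref. [5], and Eq. (19) is Zamolodchikov's mass relation [20].

ii) The field $\sigma_k$ is the identity, so $\Phi_{k/2,x}=\Phi_{0,x-p/2}$ for all $k$, $p$ and $x$. The integrands of $I$ for these two fields differ by $-\sinh kt/\sinh\kappa t+(k/\kappa)e^{-2t}$. By Eq. (25) this contributes a factor $\kappa^{k/\kappa}/\gamma(1/\kappa)$. It cancels the prefactor in Eq. (18), up to a sign $(-1)^{s+1}$ that labels the vacuum.

iii) For $k=2$ and $p\to0$ the boson freezes and an Ising model remains. By Eq. (19) its fermion mass is $M_F=4\pi\lambda=4\mu$. The Ising spin is $\Phi_{1/2,p/4}$, for which $I\to F(4)-F(2)$. In the vacuum $s=1$, Eq. (18) gives $\sqrt2\,e^{W/2}\mu^{1/8}=2^{1/12}e^{-1/8}{\cal A}^{3/2}M_F^{1/8}$. This is the exact Ising magnetization [21], and it tests the $j=1/2$ sector that enters $a_1$.

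We now pass to the ring, by the argument used for spin 1/2 in Refs. [6,9]. At the accuracy of Eq. (2), the size $N$ enters only through the conformal two-point function $d^{-2\Delta}$ and its first-order correction. That correction is proportional to $g\int d^2z\,d_{12}^2/(d_{1z}^2d_{2z}^2)$, where $d_{ij}$ are chord distances on the cylinder. The integration measure is conformally invariant. With a small disk removed around each spin, the integral therefore equals its value in the plane with $l$ replaced by $d$. This completes the derivation of Eq. (2).

At fixed $x=l/N$ the scaling function of Ref. [4] becomes
$$
\frac{\omega(l,N)}{\omega(l,\infty)}=\Big(\frac{\pi x}{\sin\pi x}\Big)^{2\Delta-g/2}\,[1+O(g^2)],\qquad g=1/\tau\simeq1/\ln l . \tag{26}
$$
The XY chain has the scaling function $f_{XY}=(\pi x/\sin\pi x)^{1/2}$. Written as $f_{XY}^\alpha$, Eq. (26) has the slowly drifting exponent $\alpha=3/(S+1)-g$. For $S=1/2$ the estimate $g=0.163$ of Ref. [3] gives $\alpha\simeq1.84$, close to the value $1.805$ fitted there.

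For $S>1/2$ our constants refer to the integrable Hamiltonian (1). They do not apply to the purely bilinear chain, which is in a different universality class [12]. We have not compared them with numerical data. For such a comparison the two-loop form should be kept unexpanded,
$$
\omega\simeq a_S\,d^{-2\Delta}\,(\tau+5S/2)^{1/2},\qquad \tau-S\ln\tau=\ln(c_Sd)-5S/2 ,
$$
because a fit to $a\sqrt{\ln cl}$ alone absorbs the term $S\ln\ln l$ into both parameters.

Finally we consider the structure factor $S_N(\pi)=\sum_{l=0}^{N-1}\omega(l,N)$. For $S\ge1$ we have $2\Delta<1$, so the sum is dominated by distances of order $N$. It is controlled by the integral
$$
Q(\Delta)=\int_0^1dx\,\Big(\frac{\pi}{\sin\pi x}\Big)^{2\Delta}=\pi^{2\Delta-1/2}\,\frac{\Gamma(1/2-\Delta)}{\Gamma(1-\Delta)} .
$$
We expand the square root in Eq. (2) to first order in $\ln(d/N)$. With this weight the mean of $\ln(d/N)$ is $-Q'/2Q$. Therefore
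$$
S_N(\pi)=a_S\,Q(\Delta)\,N^{1-2\Delta}\Big[\ln(c_SN)+S\ln\ln N-\frac{Q'(\Delta)}{2Q(\Delta)}+o(1)\Big]^{1/2}. \tag{27}
$$
This replaces the $\ln^{3/2}N$ growth of the spin-1/2 chain.

In conclusion, the amplitude and the nonuniversal logarithmic scale of the spin correlations are given by Eq. (3) for the whole family of integrable isotropic antiferromagnets. The two constants measured for spin 1/2 in Ref. [3], and later calculated in Refs. [6,7], are the first case of these formulas. For every higher spin the correlation function and the structure factor on long rings are now predicted to next-to-leading logarithmic order with no adjustable parameter.
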